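\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Plane}{\mathbb{R}^2}
\newcommand{\bd}{\partial}
\newcommand{\Dg}{\mathsf{D}}
\newcommand{\FVD}{\mathsf{FVD}}
\newcommand{\E}{\mathbf{E}}

\title{Farthest Polygon and Hausdorff Voronoi Diagrams\\ in Optimal Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The farthest polygon Voronoi diagram of disjoint connected polygonal sites with
$n$ vertices in total has size $O(n)$. The fastest known algorithm for it dates
from 2007 and takes $O(n\log^3 n)$ time. We construct the diagram in
$O(n\log n)$ expected time, which is optimal. The same algorithm constructs the
Hausdorff Voronoi diagram of arbitrary point clusters in $O(n\log n+M)$ expected
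time, where $M$ counts the crossings between clusters and $\Theta(n+M)$ is the
worst-case size of the diagram. The algorithm inserts whole polygons or clusters
in random order. For each one that is still waiting, it keeps the complete
boundary of the region that it would receive. We show that this information is
cheap to maintain by applying the Clarkson--Shor technique with colors as the
sampled objects.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Voronoi diagram subdivides the plane according to which of several sites is
nearest or farthest. For $n$ points or disjoint segments, both versions have
linear size and can be built in optimal $O(n\log n)$ time;
see~\cite{AKL13}. The same expected time is known for abstract Voronoi
diagrams~\cite{KMM93,MMR01}, provided that an operation on a constant number of
sites takes constant time. This proviso fails when a site is a polygon or a
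cluster of points. Such a compound site is conveniently described by giving its
vertices and edges a common \emph{color}. Throughout, $m$ is the number of colors
and $n$ is their total size.

The \emph{farthest color Voronoi diagram}~\cite{HKS93,MPSW25} assigns to each point
the color whose nearest site is farthest away. If the colors are disjoint connected
polygonal sets, it is called the \emph{farthest polygon Voronoi diagram}. Cheong et
al.~\cite{CEG11} proved in 2007 that this diagram has size $O(n)$, although its regions
may be bounded or disconnected. They constructed it by divide and conquer in
$O(n\log^3 n)$ time, using parametric search to find the closed components of the
merge curve. To our knowledge this bound has not been improved, with or without
randomization. The known lower bound is $\Omega(n\log n)$.

The \emph{Hausdorff Voronoi diagram} of point clusters assigns to each point the
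color whose farthest site is nearest. Edelsbrunner, Guibas, and Sharir~\cite{EGS89}
gave a near-quadratic algorithm for it. Papadopoulou~\cite{P04} showed that its
worst-case size is $\Theta(n+M)$, where $M$ counts the crossings between clusters
(see Section~\ref{sec:review}). For non-crossing clusters, where $M=0$, Cheilaris et
al.~\cite{CKLP16} obtained $O(n\log^2 n)$ expected time. Arseneva and
Papadopoulou~\cite{AP19} improved this to $O(n\log n+m\log m\log n)$, and they handled
arbitrary clusters in $O((M+n\log m)\log n)$ expected time.

Bae, Oliver, and Papadopoulou~\cite{BOP25,BOP26} recently placed the two diagrams at
the top of two hierarchies of higher-order color Voronoi diagrams. They bound the
complexity of every order by a \emph{colorful} form of the Clarkson--Shor
technique~\cite{CS89}: the sample consists of whole colors, whereas the counted
features are defined by individual sites. In~\cite{BOP26} this is done for abstract
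sites, and thus for polygons. Their algorithm passes through all lower orders, so it
reaches the two diagrams above only after $O(m^2n\log n)$ time.

\paragraph{Contribution.}
We construct the farthest polygon Voronoi diagram in $O(n\log n)$ expected time
(Theorem~\ref{thm:polygon}), which closes the gap left in~\cite{CEG11} for randomized
algorithms. We construct the Hausdorff Voronoi diagram of arbitrary point clusters in
$O(n\log n+M)$ expected time (Theorem~\ref{thm:hausdorff}). Both results are instances
of one algorithm for an abstract class of upper envelopes, which we call \emph{spoke
systems}.

The algorithm inserts the colors in random order. An ordinary conflict graph would
record only \emph{whether} a waiting color destroys an edge of the current diagram.
Deciding this for a new edge requires a search among the sites of that color, at
logarithmic cost or more. We record \emph{how} the color meets the edge, and we store
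the entire boundary of its future region. Conflicts can then be updated by merging
sorted lists and walking along bisectors, at constant cost per step.

The stored boundary of a single color can be long, and many colors can overlap on one
edge. To control this, we apply the colorful sampling of~\cite{BOP25,BOP26} to the
entries of the conflict structure. It shows that the work spent on all \emph{pairs} of
colors in a set, each pair being inserted last, is linear in the size of the diagrams
of that set (Lemma~\ref{lem:pairs}).

Several ingredients are known. Conflicts with Voronoi edges are used
in~\cite{KMM93,MMR01}, and random insertion of whole color classes is analyzed
in~\cite{CHN20}. Tracing a bisector through cells that have been cut by spokes goes back
to Kirkpatrick~\cite{K79}. The monotonicity along spokes is the visibility property
of~\cite{CEG11,PL04}. Our columns are close to the visibility-based decomposition
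of~\cite{PL04}, on which the incremental algorithm of~\cite{AP19} is based.

\section{Review on farthest polygon and Hausdorff Voronoi diagrams}\label{sec:review}

Let $K$ be a set of $m\geq 2$ colors. Color $a$ has size $n_a\geq 1$, and
$n=\sum_{a\in K}n_a$. For a set $Q$ of colors we write $n(Q)=\sum_{a\in Q}n_a$,
$Q+a=Q\cup\{a\}$, and $Q-a=Q\setminus\{a\}$. We use the real RAM, in which an operation
on a constant number of algebraic objects of constant degree takes constant time.

In the polygon setting, color $a$ is a compact connected polygonal set $P_a$ with $n_a$
vertices, for example a simple polygon or a polygonal chain. The sets are pairwise
disjoint. Let $d_a(x)$ be the Euclidean distance from $x$ to $P_a$. The region of $a$
consists of the points where $d_a$ is larger than all other distances. The
\emph{refined} diagram subdivides this region by the medial axis of the complement
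of~$P_a$.

\begin{theorem}[Cheong et al.~\cite{CEG11}]\label{thm:sizeP}
The refined farthest polygon Voronoi diagram has $O(n)$ vertices and edges.
\end{theorem}

In the Hausdorff setting, color $a$ is a set $S_a$ of $n_a$ points, and these sets are
pairwise disjoint. Let $\bar d_a(x)=\max_{p\in S_a}|x-p|$. The region of $a$ consists of
the points where $\bar d_a$ is smallest. The refined diagram subdivides it by the
farthest-point Voronoi diagram $\FVD(S_a)$. Two clusters \emph{cross} if more than two
edges of the convex hull of $S_a\cup S_b$ join points of different colors. Some of
these edges are called \emph{crucial} in~\cite{P04}. Let $M_{ab}$ be their number, let
$M_{ab}=0$ for a non-crossing pair, and let $M=\sum_{\{a,b\}\subseteq K}M_{ab}$. Apart
from the next theorem, we use only that $M_{ab}$ is determined by $S_a$ and $S_b$.

\begin{theorem}[Papadopoulou~\cite{P04}]\label{thm:sizeH}
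The refined Hausdorff Voronoi diagram has $O(n+M)$ vertices and edges, and this bound
is attained in the worst case.
\end{theorem}

\paragraph{Sampling colors.}
Consider a finite collection of \emph{configurations} over a set $Q$ of colors. Each
configuration has at most $d$ \emph{defining} colors and a disjoint set of
\emph{conflicting} colors. It is \emph{present} in $H\subseteq Q$ if $H$ contains all of
its defining colors and none of its conflicting colors. We need the following simple
case of the colorful Clarkson--Shor bound~\cite{CS89,BOP25,BOP26}.

\begin{lemma}\label{lem:cs}
If at most $X$ configurations are present in each $H\subseteq Q$, then at most
$2^{d+1}X$ configurations have exactly one conflicting color.
\end{lemma}
\begin{proof}
Put each color into $H$ independently with probability $1/2$. A configuration with one
conflicting color is present with probability at least $2^{-d-1}$, and the expected
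number of present configurations is at most $X$.
\end{proof}

\section{Defining spoke systems}\label{sec:def}

Each color $a$ is now given a continuous function $f_a\colon\Plane\to\mathbb{R}$, and we
want the upper envelope of these functions. We allow one optional extra color
$0\notin K$ with $n_0=1$, called the \emph{guard}. A \emph{sample} is a set of colors
that includes the guard, if there is one. A sample is \emph{proper} if it has at least
two colors. For a sample $Q$ and distinct colors $a,b$, put
\[
 F_Q=\max_{c\in Q}f_c,\qquad
 R(a,Q)=\{x : f_a(x)>f_c(x)\text{ for all }c\in Q-a\},\qquad
 J(a,b)=\{x : f_a(x)=f_b(x)\}.
\]
We call $R(a,Q)$ the \emph{region} of $a$, whether or not $a\in Q$, and $J(a,b)$ a
\emph{bisector}.

The functions form a \emph{spoke system} if the following hold for every color $a$.
\begin{itemize}
\item[(A1)] The plane is subdivided into a nonempty closed connected \emph{base} $B_a$ and
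 $O(n_a)$ closed \emph{slabs}. A slab is swept by a continuous family of
 \emph{spokes}, parametrized by an interval. Spokes are directed segments or rays that
 start in $B_a$ and are disjoint apart from their endpoints. The first and the last spoke
 are the \emph{sides} of the slab, and the far endpoints of the spokes form its
 \emph{ridge}, which may be empty. Across each side, and across the ridge, there is at
 most one other slab. Each slab, and $f_a$ on it, is semialgebraic of constant
 description complexity.
\item[(A2)] For each color $b\neq a$, the sign of $f_a-f_b$ is nondecreasing along each spoke
 of $a$, and it is zero at most once.
\item[(A3)] For each proper sample $Q$, we have $f_a<F_{Q-a}$ on $B_a$.
\item[(A4)] For each color $b\neq a$, the bisector $J(a,b)$ consists of finitely many
 disjoint simple curves, each closed or unbounded at both ends. It meets each ridge of $a$
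 at most twice. If it has more than one component, then every component meets $B_a$.
\end{itemize}
An \emph{arc} of $J(a,b)$ is a component of its intersection with a slab of $a$ and a
slab of $b$. An arc is stored with its two slabs. By (A1), the next arc along the
bisector can be found in constant time. We refer to repeating this step as
\emph{tracing}. The last axiom is computational.
\begin{itemize}
\item[(A5)] The slabs of $a$ and their adjacencies can be computed in $O(n_a\log n)$ time.
 After this has been done for $a$ and $b$, all arcs of $J(a,b)$ can be listed, in order
 along its curves, in $O(n_a+n_b)$ time.
\end{itemize}

We assume \emph{general position}. No four functions agree at a point. Three functions
agree at only finitely many points; these lie in the interiors of slabs of the three
colors, and the three bisectors cross there transversally. Finally, $J(a,b)$ crosses the
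boundaries of the slabs of $a$ and $b$ transversally, away from their corners, and it
passes through only one side or ridge at a time. In particular,
$\bd R(a,Q)=\{f_a=F_{Q-a}\}$ for proper $Q$.

An \emph{edge} of the diagram $\Dg(Q)$ is a maximal portion of an arc of some $J(c,c')$,
with $c,c'\in Q$, on which $f_c=F_Q$. Its endpoints are \emph{vertices}, and $|\Dg(Q)|$
is the number of edges. The \emph{defining colors} of an edge are $c$, $c'$, and the at
most two further colors whose functions equal $f_c$ at its endpoints. A color $a$
\emph{conflicts} with the edge if $f_a>f_c$ somewhere on it. An edge of one sample is an
edge of another sample $H$ exactly when $H$ contains its defining colors and no
conflicting color.

\paragraph{Columns and records.}
Let $e\subseteq J(c,c')$ be an edge. By (A2), each spoke of $c$ meets $e$ at most once,
in a point that we call its \emph{foot}. The parts of these spokes from their feet onward
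form the \emph{column} of $e$ \emph{owned} by $c$. The edge has a second column, owned
by $c'$. The spokes through the endpoints of $e$ are the \emph{walls} of a column.

Suppose that $a$ conflicts with $e$. The \emph{record} of $(e,a)$ consists of three lists:
\begin{itemize}
\item the \emph{intervals}, which are the maximal parts of $e$ on which $f_a>f_c$, in order
 along $e$;
\item for each of the two columns, with owner $c$ say, the \emph{pieces}, which are the
 maximal parts of arcs of $J(a,c)$ inside the column, in the order of the spokes.
\end{itemize}
The order of the pieces is well defined by (A2). Let $w(e,a)$ be the total length of the
three lists, and let $w(e,a)=0$ if there is no conflict. The record depends on $e$ and
$a$ only, and not on the sample in which $e$ appears.

\begin{lemma}\label{lem:columns}
Let $Q$ be a proper sample.
\begin{itemize}
\item[(i)] For $c\in Q$, the columns of $\Dg(Q)$ owned by $c$ have disjoint interiors, and
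 their union is the closure of $R(c,Q)$.
\item[(ii)] For every color $a$, the complement of $R(a,Q)$ is connected.
\item[(iii)] Let $a\notin Q$. Within a column, $R(a,Q)$ meets each spoke in an initial part,
 which contains the foot unless it is empty. The boundary $\bd R(a,Q)$ is the union of
 the pieces in the records of $a$.
\end{itemize}
\end{lemma}
\begin{proof}
By (A2), the region of any color meets each spoke of that color in a final part. By (A3),
the closure of the region avoids the base. So a spoke of $c$ that meets $R(c,Q)$ enters it
at a unique point, where $f_c=f_{c'}=F_Q$ for some $c'\in Q-c$. By (A3) this point is in
neither $B_c$ nor $B_{c'}$, so it lies on an edge. Conversely, by (A2) a spoke of $c$ lies
in $R(c,Q)$ beyond its foot on any edge. This proves (i).

A point outside $R(a,Q)$ either lies in $B_a$ or is joined to $B_a$ by an initial part of a
spoke, which also avoids $R(a,Q)$. Since $B_a$ is connected, (ii) follows.

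By (i), the columns cover the plane. On a column owned by $c$ we have $F_Q=f_c$. There
$R(a,Q)$ is given by $f_a>f_c$ and its boundary by $f_a=f_c$. Now (iii) follows from (A2)
for the spokes of $c$.
\end{proof}

\paragraph{Gates and exposed pairs.}
Let $Q$ be a proper sample, and let $a,b\notin Q$ be distinct. When $b$ is inserted, the
boundary of the region of $a$ gains the curves $J(a,b)\cap R(b,Q)$. To trace these curves we
need a starting point on each. A \emph{gate} is a point of $J(a,b)\cap\bd R(b,Q)$. The pair
$\{a,b\}$ is \emph{exposed over $Q$} if $J(a,b)$ is nonempty and contained in $R(b,Q)$. This
condition is symmetric in $a$ and $b$, since $f_a=f_b$ on $J(a,b)$.

\begin{lemma}\label{lem:exposed}
Write $R_a=R(a,Q)$ and $R_b=R(b,Q)$.
\begin{itemize}
\item[(i)] If $\{a,b\}$ is not exposed over $Q$, then every component of $J(a,b)\cap R_b$ has
 a gate as an endpoint.
\item[(ii)] If $\{a,b\}$ is exposed over $Q$, then $J(a,b)$ is connected, and $f_a>f_b$
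 everywhere outside $R_b$.
\item[(iii)] The pair $\{a,b\}$ is exposed over $Q$ if and only if $\bd R_b\subseteq R_a$ and
 $\bd R_a\cap R_b\neq\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A component without a gate is an entire component of $J(a,b)$. It avoids $B_b$ by
(A3), so by (A4) it is the only component. Then the pair is exposed.

(ii) The bisector avoids $B_b$, so it is connected by (A4). The complement of $R_b$ is
connected by Lemma~\ref{lem:columns}(ii), and it avoids $J(a,b)$. Hence $f_a-f_b$ has
constant sign on it. Take a spoke of $b$ through a point of $J(a,b)$. Its starting point
lies outside $R_b$, and $f_a>f_b$ there by (A2).

(iii) Suppose that the pair is exposed. By (ii) we have $f_a>f_b=F_Q$ on $\bd R_b$, so
$\bd R_b\subseteq R_a$. By symmetry $\bd R_a\subseteq R_b$. Moreover $\bd R_a\neq\emptyset$,
because $R_a$ contains $J(a,b)$ and avoids $B_a$.

Now suppose that $\bd R_b\subseteq R_a$ and that the pair is not exposed. Then $f_a>f_b$ on
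$\bd R_b$, so there are no gates, and $J(a,b)$ avoids $R_b$ by (i). Each component of $R_b$
has a boundary point, since $R_b$ avoids $B_b$. Therefore $f_a>f_b>F_Q$ throughout $R_b$.
Thus $R_b$ lies in the open set $R_a$, and $\bd R_a\cap R_b=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:matching}
For a sample $Q$, the pairs $\{a,b\}\subseteq Q\cap K$ that are exposed over $Q-a-b$ are
pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $\{a,b\}$ and $\{b,c\}$ are two such pairs, and let $x\in J(b,c)$. Since
$c\in Q-a-b$, the point $x$ is outside $R(b,Q-a-b)$. So $f_a(x)>f_b(x)$ by
Lemma~\ref{lem:exposed}(ii). But $x\in R(b,Q-b-c)$ and $a\in Q-b-c$, which gives
$f_b(x)>f_a(x)$.
\end{proof}

\paragraph{A concrete example: polygons.}
Let $f_a=d_a$ and $B_a=P_a$, with no guard. A spoke is a maximal segment or ray from a point
$p\in P_a$ all of whose points have $p$ as a nearest point of $P_a$.

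\begin{lemma}\label{lem:polygons}
Disjoint connected polygonal sets in general position form a spoke system, and
$|\Dg(Q)|=O(n(Q))$ for every sample $Q$.
\end{lemma}
\begin{proof}
Compute the Voronoi diagram of the vertices and open edges of $P_a$ in $O(n_a\log n)$
time~\cite{F87}, and restrict it to the complement of $P_a$. Cut each cell along the spokes
that end at Voronoi vertices, and along the rays that separate bounded from unbounded spokes.
If $P_a$ is a point, use four quadrants. The resulting parts are the slabs. The ridges are the
edges of the medial axis, and each has one slab on either side. This gives (A1).

Along a spoke from $p$, the function $d_a$ grows at unit rate, while $d_b$ is $1$-Lipschitz.
So $d_a-d_b$ is nondecreasing. Suppose that it vanishes at $x$ and at a later point $x'$. The
closed disk centered at $x$ through $p$ meets $P_b$. Apart from $p$, it lies in the open disk
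centered at $x'$ through $p$, which avoids $P_b$. Hence $p\in P_b$, a contradiction. This gives
(A2). Axiom (A3) holds because on $P_a$ only $d_a$ vanishes.

In general position, $J(a,b)$ consists of disjoint simple curves made of edges of the Voronoi
diagram of $P_a\cup P_b$. The set $\{d_a<d_b\}$ is connected, since spokes join its points to
$P_a$, and so is $\{d_b<d_a\}$. As $t$ disjoint curves divide the plane into $t+1$ parts,
$J(a,b)$ is a single curve.

Suppose that $J(a,b)$ meets a ridge of $a$ at $x_1,x_2,x_3$, in this order. The two spokes of
$a$ that end at $x_2$, together with a path in $P_a$, form a Jordan curve $\gamma$. The ridge
crosses $\gamma$ at $x_2$ and nowhere else, so $\gamma$ separates $x_1$ from $x_3$. By (A2),
$d_a<d_b$ on $\gamma\setminus\{x_2\}$. Thus $\gamma$ avoids the connected set $\{d_b<d_a\}$.
But by (A2) for the spokes of $b$, this set has both $x_1$ and $x_3$ in its closure. This
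contradiction proves (A4).

For (A5), take a point $q\in P_b$ and a point $p\in P_a$ nearest to it. The segment $pq$ lies on
a spoke of $a$. For each vertex and edge of $P_b$, find the first point of $pq$, if any, that is
as close to that feature as to $p$. The earliest of these points lies on $J(a,b)$. Find its slabs
by a linear scan and trace the bisector from there. There are $O(n_a+n_b)$ arcs, since each side
is crossed at most once and each ridge at most twice.

Finally, each vertex of $\Dg(Q)$ is a vertex of the refined diagram of $Q$, or the unique point
at which a side of a slab enters the region of its own color. The size bound follows from
Theorem~\ref{thm:sizeP}.
\end{proof}

\paragraph{A concrete example: point clusters.}
Let $f_a=-\bar d_a$ for $a\in K$, and add a guard with constant function $f_0=-\lambda$. Here
$\lambda$ is sufficiently large; in particular, it exceeds the radius of every circle through
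three input points. It is handled symbolically, by evaluating each constant-size predicate as
$\lambda\to\infty$. Let $\Gamma$ be the circle of radius $2\lambda$ about a generic origin $o$.
For $a\in K$, the base $B_a$ consists of $\Gamma$ and its exterior. The guard has base $\{o\}$,
its spokes are the rays from $o$, and its slabs are four quadrants. Let $M(Q)$ be the sum of
$M_{ab}$ over the pairs in $Q\cap K$.

\begin{lemma}\label{lem:clusters}
Point clusters in general position, together with the guard, form a spoke system, and
$|\Dg(Q)|=O(n(Q)+M(Q))$ for every sample $Q$.
\end{lemma}
\begin{proof}
Compute $\FVD(S_a)$ in $O(n_a\log n)$ time and clip it to the disk bounded by $\Gamma$. From each
point of $\Gamma$, move toward its farthest point $p\in S_a$ until an edge of $\FVD(S_a)$ is
reached. These segments are the spokes. Those that reach one edge from one side form a slab,
whose ridge is that edge. They cover the disk, because the cell of $p$ does not contain $p$, and
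contains with each point $x$ the ray from $x$ away from $p$. If $S_a=\{p\}$, the spokes end at
$p$ and we use four sectors. This gives (A1).

Along a spoke of $a$, the function $\bar d_a$ decreases at unit rate, so $f_a-f_b$ is
nondecreasing for $b\in K$. Suppose that it vanishes at $x$ and at a later point $x'$. Then $S_b$
lies in the disk centered at $x'$ through $p$, and it has a point on the larger circle centered
at $x$ through $p$. That point must be $p$, a contradiction. The difference $f_a-f_0$ is strictly
increasing along the spoke. Along a spoke of the guard, $f_0-f_a=\bar d_a-\lambda$ is convex and
starts negative. This gives (A2). Axiom (A3) holds because $\bar d_a>\lambda$ on $B_a$ and
$\bar d_a(o)<\lambda$.

For $a,b\in K$, the bisector $J(a,b)$ consists of edges of the tree $\FVD(S_a\cup S_b)$. So all
its components are unbounded, and they meet $B_a$. On a ridge of $a$ in the boundary of the cell
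of $p$, we have
\[
 \bar d_b(x)^2-\bar d_a(x)^2=\max_{q\in S_b}\bigl(|x-q|^2-|x-p|^2\bigr).
\]
This is a maximum of affine functions, so in general position it has at most two zeros. The
bisector $J(a,0)$ bounds an intersection of disks of radius $\lambda$. It is connected and meets
each line at most twice. This gives (A4).

For $a,b\in K$, we find the $O(n_a+n_b)$ points of $J(a,b)\cap\Gamma$ by merging the circular
sequences of the slabs of $a$ and of $b$ along $\Gamma$. (These points are the bichromatic switches
of~\cite{BOP26} for two colors.) A point of $J(a,0)$ is found on one ray from $o$ in $O(n_a)$ time.
Tracing from these points gives (A5), as in Lemma~\ref{lem:polygons}.

Each vertex of $\Dg(Q)$ is a vertex of the refined Hausdorff diagram of $Q\cap K$, or a point where
an unbounded edge of that diagram enters the region of the guard, or the point where a side of a
slab enters the region of its own color. The size bound follows from Theorem~\ref{thm:sizeH}.
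\end{proof}

\section{Combinatorial complexity of the records}\label{sec:complexity}

We now bound the quantities that will measure the running time. For a sample $Q$, let
\[
 \nu(Q)=n(Q)+\max\{|\Dg(H)| : H\subseteq Q\text{ is a sample}\}.
\]
For a proper sample $Q$ and distinct colors $a,b\notin Q$, define the following.
\begin{itemize}
\item $W(Q,a)$ is the sum of $w(e,a)$ over all edges $e$ of $\Dg(Q)$.
\item $P_1(Q;a,b)$ is the sum of $w(e,a)+w(e,b)$ over the edges $e$ of $\Dg(Q)$ that conflict
 with both $a$ and $b$.
\item $P_2(Q;a,b)$ is the number of edges of $\Dg(Q+a+b)$ that lie on $J(a,b)$.
\item $P_3(Q;a,b)$ is $n_a+n_b$ if $\{a,b\}$ is exposed over $Q$, and $0$ otherwise.
\end{itemize}
Let $P=P_1+P_2+P_3$. If $Q$ is not proper, all these quantities are $0$. When we apply
Lemma~\ref{lem:cs}, only the colors of $K$ are sampled. The guard is always kept, and it conflicts
with no edge of any sample.

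\begin{lemma}\label{lem:single}
For every sample $Q$, we have $\sum_{a\in Q\cap K}W(Q-a,a)=O(\nu(Q))$.
\end{lemma}
\begin{proof}
Let $N_a$ be the number of edges of $\Dg(Q)$ on $\bd R(a,Q)$. Let $C_a$ be the number of edges of
$\Dg(Q-a)$ that conflict with $a$. Consider the record of $(e,a)$ for one such edge $e$.

An interval is either all of $e$, or it has an endpoint interior to $e$. Such an endpoint is a
vertex of $\Dg(Q)$ on $\bd R(a,Q)$, and it belongs to only one interval. A piece is either an entire
edge of $\Dg(Q)$ on $\bd R(a,Q)$, or it ends on a wall of its column. By (A2), at most two pieces of
a column end on its walls. Since the columns have disjoint interiors, each edge of $\Dg(Q)$ occurs
as a piece of $a$ at most once. Hence $W(Q-a,a)=O(N_a+C_a)$.

Clearly $\sum_aN_a\leq 2|\Dg(Q)|$. To bound $\sum_aC_a$, take as configurations the edges of all
samples $H\subseteq Q$. Each has at most four defining colors, and at most $\nu(Q)$ of them are
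present in any sample. An edge counted by $C_a$ has $a$ as its only conflicting color in $Q$. By
Lemma~\ref{lem:cs}, $\sum_aC_a\leq 32\,\nu(Q)$.
\end{proof}

The next lemma is the heart of the analysis. We sample a second time, now with the entries of the
records as the configurations.

\begin{lemma}\label{lem:pairs}
For every sample $Q$, we have $\sum_{\{a,b\}\subseteq Q\cap K}P(Q-a-b;a,b)=O(\nu(Q))$.
\end{lemma}
\begin{proof}
Take as configurations the triples $(e,a,i)$, where $e$ is an edge of some sample $H\subseteq Q$,
the color $a\in Q$ conflicts with $e$, and $1\leq i\leq w(e,a)$. The defining colors of the triple
are those of $e$ together with $a$, so there are at most five. Its conflicting colors are those of
$e$ other than $a$.

The triple is present in a sample $H$ exactly when $a\in H$ and $e$ is an edge of $\Dg(H-a)$. By
Lemma~\ref{lem:single}, the number of present triples is
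\[
 \sum_{a\in H\cap K}W(H-a,a)=O(\nu(H))=O(\nu(Q)).
\]
So by Lemma~\ref{lem:cs}, $O(\nu(Q))$ triples have exactly one conflicting color. The triple
$(e,a,i)$ has the single conflicting color $b$ exactly when $e$ is an edge of $\Dg(Q-a-b)$ that
conflicts with both $a$ and $b$. The number of these triples is therefore the sum of the terms $P_1$.

The terms $P_2$ sum to at most $|\Dg(Q)|$. The terms $P_3$ sum to at most $n(Q)$ by
Lemma~\ref{lem:matching}.
\end{proof}

\section{Algorithm}\label{sec:alg}

The \emph{state} of a proper sample $Q$ consists of the edges and vertices of $\Dg(Q)$ with their
incidences, and of the record of $(e,a)$ for each edge $e$ and each color $a$ in conflict with it.
Every edge and every color has a doubly linked list of its records. In addition, the pieces of each
color $a\notin Q$ are doubly linked along the curves of $\bd R(a,Q)$.

\begin{lemma}\label{lem:insert}
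Given the state of a proper sample $Q$ and a color $b\notin Q$, the state of $Q+b$ can be computed
in time
\[
 O\Bigl(n_b+W(Q,b)+\sum_{a\notin Q+b}P(Q;a,b)\Bigr).
\]
\end{lemma}
\begin{proof}
Write $R_b=R(b,Q)$. An edge that does not conflict with $b$ keeps its columns and its records. We
deal with the other edges in three steps.

\emph{Step 1: the diagram.} Remove the intervals of $b$ from the edges on which they lie. What
remains of these edges are new edges. By Lemma~\ref{lem:columns}(iii), the pieces of $b$ make up
$\bd R_b$. Follow their links, and glue together consecutive pieces of the same arc. This gives the
edges of $\Dg(Q+b)$ on $\bd R_b$. They meet the shortened edges at the endpoints of the intervals,
and these incidences are found by scanning the sorted lists in each record of $b$.

Cut $\bd R_b$ at the boundaries of the slabs of $b$. The union of the columns owned by $b$ over one
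of the resulting curves is a \emph{chamber}, and that curve is its \emph{floor}. So a chamber
corresponds to a maximal range of spokes in one slab that meet $R_b$.

We link adjacent chambers as follows. If a chamber reaches a side of its slab, then its floor crosses
that side and continues as the floor of the only chamber beyond it. A bounded spoke meets $R_b$ exactly
when its far endpoint does. Hence a chamber meets the ridge in the closure of one component of the
intersection of the ridge with $R_b$, and only one chamber lies beyond it. If the floor ends on the
ridge, it continues as the floor of that chamber. Otherwise the component is the entire ridge, and
the slab beyond it has only one chamber, which we look up in an array indexed by the slabs of $b$.
Step~1 takes $O(n_b+W(Q,b))$ time.

\emph{Step 2: the intervals, and the columns of the old colors.} Take an edge $e$ of $\Dg(Q)$ that
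conflicts with $b$ and with another color $a$. Take a column of $e$, with owner $c$. For a spoke $s$ of
this column, define the \emph{reach} $\rho_a(s)$ as follows. It is $0$ if the foot of $s$ is in no
interval of $a$. Otherwise it is the distance from the foot to the piece of $a$ on $s$, or $\infty$ if
there is no such piece. Define $\rho_b$ in the same way. By Lemma~\ref{lem:columns}(iii), there are
three cases.
\begin{itemize}
\item Where $\rho_b=0$, the foot stays on an edge. The intervals and pieces of $a$ are kept.
\item Where $0<\rho_b<\infty$, the spoke has a new foot on $J(b,c)$. This foot lies in $R(a,Q+b)$
 exactly when $\rho_a>\rho_b$. The pieces of $a$ are kept where $\rho_a\geq\rho_b$.
\item Where $\rho_b=\infty$, the spoke no longer meets the region of $c$, and nothing is kept.
\end{itemize}
The records describe $\rho_a$ and $\rho_b$ as sorted lists, and two pieces cross $O(1)$ times. So one
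merge carries out these comparisons in $O(w(e,a)+w(e,b))$ time.

A new edge on $\bd R_b$ may pass through several old columns. We visit its parts in order and
concatenate the partial records of each color, using one reusable array indexed by the colors. In doing
so we glue together the intervals and pieces that had been cut only by an old wall. The links between
pieces are updated whenever a piece is cut or glued.

We now have all new records, except for the lists of pieces in the columns owned by $b$. We also have
all gates, since they are the endpoints of intervals that are interior to edges on $\bd R_b$. Each gate
was found as a crossing of a piece of $a$ with a piece of $b$, so we know its slab for both colors. The
time of Step~2, and hence the size of its output for color $a$, is $O(P_1(Q;a,b))$ for each $a$.

\emph{Step 3: the columns of $b$.} Walk along the floor of each chamber $C$, and append the intervals
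of each color $a$ to a list $X(C,a)$. This list, and the gates in it, are sorted by spoke. We then treat
the colors that have a nonempty list one at a time. By Lemma~\ref{lem:columns}(iii), no other color has
a piece in a column owned by $b$. While treating $a$, each chamber $C$ with a nonempty list holds a
pointer to $X(C,a)$.

First we decide whether $\{a,b\}$ is exposed over $Q$, using Lemma~\ref{lem:exposed}(iii). We have
$\bd R_b\subseteq R(a,Q)$ exactly when every edge on $\bd R_b$ is a single interval of $a$, which we
check by counting. We have $\bd R(a,Q)\cap R_b\neq\emptyset$ exactly when Step~2 discarded part of a
piece of $a$. If the pair is exposed, we get a point of the single curve $J(a,b)$ from (A5), find its
chamber by scanning all lists $X(C,a)$, and trace from it in both directions. If it is not exposed, we
trace $J(a,b)$ into $R_b$ from every gate that no earlier trace has reached. By
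Lemma~\ref{lem:exposed}, this covers all of $J(a,b)\cap R_b$ in both cases.

It remains to explain how a trace detects its end, and how its arcs are sorted. Call a maximal part of a
trace inside one chamber $C$ a \emph{pass}. Each spoke contains at most one point of $J(a,b)$. Hence a
pass moves monotonically across the spokes, and different passes in $C$ use disjoint ranges of spokes.
For the same reason, a pass that reaches the spoke of a gate is at that gate. So a pass ends when it
leaves the slab, runs to infinity, or reaches the spoke of the first gate ahead of it. If it leaves the
slab, the links of Step~1 give the next chamber.

If a pass starts at a gate, the first gate ahead is its neighbor among the gates of $X(C,a)$. Otherwise
we find that gate by scanning $X(C,a)$. By (A2) and (A4), $J(a,b)$ has at most four points on the sides
and the ridge of the slab, so only $O(1)$ passes in $C$ need such a scan. Likewise, all but $O(1)$ passes
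in $C$ have a gate as an endpoint. These are sorted by the order of the gates, and we insert the others
by scanning. Finally, we merge the sorted passes with $X(C,a)$. This cuts their arcs at the walls and
assigns the resulting pieces to their columns. We link these pieces to each other along each trace, and
to the surviving pieces at the gates.

Each traced portion of an arc is an edge of $\Dg(Q+a+b)$ on $J(a,b)$, and the lists $X(C,a)$ have total
length $O(P_1(Q;a,b))$. So Step~3 takes $O(P(Q;a,b))$ time for color $a$.
\end{proof}

Let $\nu_r$ be the expected value of $\nu(Q)$, where $Q$ consists of the guard, if any, and $r$ colors
chosen uniformly at random from $K$.

\begin{theorem}\label{thm:abstract}
The diagram of all colors of a spoke system in general position can be constructed in expected time
\[
 O\Bigl(n\log n+m\sum_{r=1}^{m}\frac{\nu_r}{r^2}\Bigr).
\]
\end{theorem}
\begin{proof}
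Compute the slabs of all colors and a point location structure for each color, in $O(n\log n)$ time. Put
$K$ in random order, and let $Q_r$ consist of the guard, if any, and the first $r$ colors.

Let $\{c,c'\}$ be the first proper sample in this sequence. Its edges are the arcs of $J(c,c')$. For
each other color $a$, list the arcs of $J(a,c)$ by (A5), sort them by slab and spoke of $c$, and merge
them with the edges. Do the same for $c'$. This gives the pieces and the points at which they cut the
edges. Evaluating $f_a$ at one point of each part of an edge then gives the intervals. The time is
$O((n_a+n_c+n_{c'})\log n)$ for color $a$. Since $\E[n_c+n_{c'}]=O(n/m)$, the first state is built in
$O(n\log n)$ expected time.

We insert the remaining colors by Lemma~\ref{lem:insert}. The terms $n_b$ sum to at most $n$. Let $b$ be
the color inserted into $Q_r$. Given $Q_{r+1}$, the color $b$ is uniform in $Q_{r+1}\cap K$. By
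Lemma~\ref{lem:single},
\[
 \E[W(Q_r,b)]=O\Bigl(\frac{\nu_{r+1}}{r+1}\Bigr).
\]
If $r+2\leq m$, let $a^*$ be the color that follows $b$. Given $Q_r$ and $b$, it is uniform among the
$m-r-1$ waiting colors. Given $Q_{r+2}$, the pair $\{a^*,b\}$ is a uniform pair in $Q_{r+2}\cap K$. By
Lemma~\ref{lem:pairs},
\[
 \E\Bigl[\sum_{a\notin Q_{r+1}}P(Q_r;a,b)\Bigr]
 =(m-r-1)\,\E[P(Q_r;a^*,b)]
 =O\Bigl(\frac{m\,\nu_{r+2}}{(r+2)^2}\Bigr).
\]
Summing over $r$, and using $\nu_r/r\leq m\nu_r/r^2$, proves the bound.
\end{proof}

To obtain the refined diagram, we form the chambers of every color at the end, as in Step~1, and add
their portions of the ridges. This takes time linear in $n$ and the size of the diagram.

\begin{theorem}\label{thm:polygon}
The farthest polygon Voronoi diagram of pairwise disjoint connected polygonal sets in general position,
with $n$ vertices in total, can be constructed in $O(n\log n)$ expected time.
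\end{theorem}
\begin{proof}
Each color belongs to $Q_r$ with probability $r/m$. So $\nu_r=O(rn/m)$ by Lemma~\ref{lem:polygons},
however unequal the sizes $n_a$ are. The second term in Theorem~\ref{thm:abstract} is
$O(\sum_r n/r)=O(n\log m)$.
\end{proof}

\begin{theorem}\label{thm:hausdorff}
The Hausdorff Voronoi diagram of clusters with a total of $n$ points in general position can be
constructed in $O(n\log n+M)$ expected time. For non-crossing clusters the expected time is
$O(n\log n)$.
\end{theorem}
\begin{proof}
A given pair of colors belongs to $Q_r$ with probability at most $r^2/m^2$. So
$\nu_r=O(rn/m+r^2M/m^2)$ by Lemma~\ref{lem:clusters}, and the second term in
Theorem~\ref{thm:abstract} is $O(n\log m+M)$. By the choice of $\lambda$, the region of the guard meets
the refined Hausdorff diagram only in the ends of its unbounded edges. We delete the boundary of that
region and extend to infinity the edges and ridges that end on it.
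\end{proof}

If every color is a single point, the two diagrams are the farthest-point and the nearest-point Voronoi
diagram. Either one yields the convex hull in sorted order, so $\Omega(n\log n)$ expected time is
necessary in the algebraic computation tree model. Together with the tightness in
Theorem~\ref{thm:sizeH}, this shows that both time bounds are optimal in the worst case.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:polygon}, a smallest disk that meets all the polygonal sets can
be found in $O(n\log n)$ expected time.
\end{corollary}
\begin{proof}
The center minimizes $F_K$. On each spoke of a column, $F_K$ is smallest at the foot. So it suffices to
minimize over each of the $O(n)$ edges, in constant time per edge.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have given optimal randomized algorithms for the farthest polygon Voronoi diagram and for the
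Hausdorff Voronoi diagram of point clusters. Keeping the full boundary of every waiting color removes all
logarithmic searches from the insertion steps, and two applications of colorful sampling bound the cost of
maintaining these boundaries.

Our analysis depends on the random order, and a deterministic $O(n\log n)$ bound remains open for
polygons and for non-crossing clusters. We also do not cover the farthest color Voronoi diagram of
arbitrary point clusters~\cite{MPSW25}. There a bisector can have many components that avoid the bases, so
the last condition of (A4) fails, and a component without a gate can no longer be detected by
Lemma~\ref{lem:exposed}. Can such components be found at constant amortized cost?

\end{document}
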